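\documentclass{iopjournal}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Ryu-Takayanagi Formula in Loop Quantum Gravity through Constant Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Ryu-Takayanagi formula, including the minimization over surfaces, for gauge invariant states of Loop Quantum Gravity. The states are superpositions of spin networks with random intertwiners in which only macroscopic areas are fixed. The entropy of a boundary region equals the minimum of a generalized entropy up to a bounded error. Surfaces anchored to the boundary have no logarithmic correction, whatever the connection, while each isolated flat island contributes $-\frac32\ln A$. When the minimal surface is unique, the network is an error correcting code with exponentially small error, and without islands we determine its entropy up to terms that vanish at large area. The constant term is given by a covariant graph Laplacian, and for a flat connection by a random spanning forest. For a black hole it depends on the geometry outside the horizon. The construction is kinematical.
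\end{abstract}

\section{Introduction}
The entropy of a black hole is proportional to the area of its horizon \cite{hawking}. Holography extends this law to entanglement and adds a selection rule: among all surfaces homologous to a boundary region, the entropy is set by the one of least area \cite{rt}, or of least generalized entropy when matter is present \cite{ew}. It is natural to ask whether Loop Quantum Gravity (LQG) obeys the same rule, and what corrections its $SU(2)$ Gauss law predicts.

Tobin \cite{tobin} approached this question through quantum error correction. He maximized an algebraic entanglement entropy across one prescribed surface at fixed mean area and found
\begin{equation}
S=\frac{\lambda}{\gamma}\frac{A}{4\ell_p^2}+\ln\mathcal Z. \label{eq:tobin}
\end{equation}
The multiplier $\lambda$ is left free, $\ln\mathcal Z$ is not shown to be subleading, and no surface is selected. Han \cite{han1,han2} obtained area laws with explicit coefficients, again across a prescribed surface. A minimization appears in the coarse grained construction of Han and Hung \cite{hanhung}, at leading order in the area.

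In this work we obtain the minimization together with its corrections. We fix a graph whose links represent macroscopic faces, with areas of order $L$ in Planck units. We superpose all spins and puncture numbers compatible with these areas, and draw the intertwiners at random. The entropy of a boundary region $R$ is then
\begin{equation}
S(R)=\min_X\Bigl[\frac{\lambda_*}{\gamma}\frac{A(\partial X)}{4\ell_p^2}+S_{\rm res}(X)-\frac32\,\nu(X)\ln L\Bigr]+O(1). \label{eq:main}
\end{equation}
Here $X$ runs over bulk regions, $\lambda_*\approx0.274$, and $S_{\rm res}$ is the entropy of matter entangled with external reservoirs. The integer $\nu(X)$ counts islands, the pieces of space that $\partial X$ cuts off from the boundary. The formula holds for every connection if the minimizer has no islands. Otherwise we require that its islands carry the trivial connection and do not touch each other.

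We also compute the bounded term. For a unique minimal surface without islands, it is a window-dependent constant per face plus
\begin{equation}
\tfrac12\Tr\bigl(\Delta^{-1}\Delta_\partial\bigr)+\tfrac12\ln\det\bigl(1-\Delta^{-1}\Delta_\partial\bigr)+o(1), \label{eq:mainconst}
\end{equation}
where $\Delta$ is a covariant Laplacian on the graph and $\Delta_\partial$ is the part of it carried by the minimal surface. A similar formula holds for a black hole. As in \cite{tobin}, the punctures are distinguishable and only the Gauss constraint is imposed.

Section \ref{sec:qec} describes the type of code that we need and shows that it is stable. Section \ref{sec:face} treats a single face, where the area law and the logarithm can already be seen. Section \ref{sec:graph} defines the states on a graph and develops the tools for averaging over them. Section \ref{sec:main} derives the main results and compares them with the literature.

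\section{Quantum Error Correction}\label{sec:qec}
Let $\cH_\partial$ have dimension $D$. We write $\tau$ for the normalized trace on any finite dimensional space. The maximally entangled unit vector $\Phi\in\cH_\partial\otimes\cH_\partial^*$ satisfies $\langle\Phi|O_1\otimes O_2^T|\Phi\rangle=\tau(O_1O_2)$. Take a logical space $\cK_X\otimes\cK_Y$ of dimension $K=K_XK_Y$ and two linear maps
\[
F_X:\cH_\partial\otimes\cK_X\to\cH_R,\qquad F_Y:\cH^*_\partial\otimes\cK_Y\to\cH_{\bar R}.
\]
They define an encoding
\begin{equation}
\cV\phi=(F_X\otimes F_Y)(\Phi\otimes\phi). \label{eq:encoding}
\end{equation}
We assume that each target has at least the dimension of its domain. The polar decompositions $F_X=I_X|F_X|$ and $F_Y=I_Y|F_Y|$ can then be taken with isometries $I_X,I_Y$.

Suppose that $F_X^\dagger F_X=W_X\otimes1$ and $F_Y^\dagger F_Y=W_Y^T\otimes1$, where $0\le W_X,W_Y\le1$ and $z=\tau(W_XW_Y)>0$. Then $\cV=\sqrt z\,\cV_0$, with
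\begin{equation}
\cV_0\phi=(I_X\otimes I_Y)(\chi\otimes\phi),\qquad \chi=z^{-1/2}\bigl(W_X\otimes W_Y^T\bigr)^{1/2}\Phi. \label{eq:ideal}
\end{equation}
This is the standard form of a code with complementary recovery \cite{harlow}. The region $R$ recovers $\cK_X$ by undoing $I_X$, and $\bar R$ recovers $\cK_Y$. If $\phi_X$ is the logical state reduced to $\cK_X$, then
\begin{equation}
S(R)=S(\rho_\chi)+S(\phi_X),\qquad \rho_\chi=\frac{W_X^{1/2}W_YW_X^{1/2}}{zD}. \label{eq:harlow}
\end{equation}
The first term plays the role of the area.

In our application $F_X$ and $F_Y$ are independent and random, and the two conditions on $F^\dagger F$ hold only on average. We still define $\cV_0$ by \eqref{eq:ideal}, and measure the fluctuations by
\[
\epsilon_X^2=D^{-1}\,\E\Tr\bigl(F_X^\dagger F_X-W_X\otimes1\bigr)^2
\]
and the analogous $\epsilon_Y^2$. Put $B=|F_X|-W_X^{1/2}\otimes 1$. Replacing $|F_X|$ by $W_X^{1/2}\otimes1$ changes $\cV$ by a map whose squared Hilbert-Schmidt norm is
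\[
\langle\Phi|\Tr_{\cK_X}B^2\otimes\Tr_{\cK_Y}F_Y^\dagger F_Y|\Phi\rangle .
\]
Its average over $F_Y$ is at most $K_YD^{-1}\Tr B^2$. The Powers-St\o rmer inequality \cite{ps} states that $\Tr(O_1^{1/2}-O_2^{1/2})^2\le\|O_1-O_2\|_1$ for positive operators. Together with the Cauchy-Schwarz inequality, it bounds the full average by $K_YK_X^{1/2}\epsilon_X$. The subsequent replacement of $|F_Y|$ is bounded in the same way. In operator norm, therefore,
\begin{equation}
\E\,\|\cV-\sqrt z\,\cV_0\|^2\le2K(\epsilon_X+\epsilon_Y). \label{eq:stable}
\end{equation}

\section{Entanglement Across a Single Face}\label{sec:face}
We measure area in units of $8\pi\gamma\ell_p^2$. An edge of spin $j$ has area $s_j=\sqrt{j(j+1)}$ and carries a representation $V_j$ of dimension $d_j=2j+1$. Following \cite{han2}, a macroscopic face is punctured by a \emph{stack} of parallel edges labeled $1,2,\dots$. A configuration is a finite sequence $J=(j_1,\dots,j_N)$ of nonzero spins on the first $N$ edges. We write $s_J=\sum_is_{j_i}$ and $d_J=\prod_id_{j_i}$. For a fixed width $\delta>0$, a face of area $a$ has the Hilbert space
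\begin{equation}
\cH=\bigoplus_{J:\ a-\delta<s_J\le a}V_{j_1}\otimes\dots\otimes V_{j_N},\qquad D=\dim\cH .
\end{equation}
No other cutoff is imposed. The diagonal action of $SU(2)$ is denoted by $U(g)$. Holonomies $h_1,h_2,\dots$ on the edges define a unitary $G$ on $\cH$, which acts by $h_i$ on the $i$th factor.

We set $a=\alpha L$, with $\alpha$ in a fixed compact subset of $(0,\infty)$, and take $L$ large. The letters $c,C$ denote positive constants. All constants and error terms below are uniform in $\alpha$ and in the holonomies.

\subsection{Counting Configurations}
Let $\beta=2\pi\lambda_*$ be the positive solution of
\begin{equation}
\sum_{j\ge1/2}d_je^{-\beta s_j}=1 .
\end{equation}
This is the usual constant of state counting with degeneracy $2j+1$ \cite{meissner,gm}, and $\beta a=(\lambda_*/\gamma)A/4\ell_p^2$. The numbers $\pi_j=d_je^{-\beta s_j}$ form a probability distribution. Define
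\[
\mu=\sum_j\pi_js_j,\qquad \sigma^2=\frac1{3\mu}\sum_j\pi_js_j^2,\qquad \kappa=\frac{1-e^{-\beta\delta}}{\beta\mu}.
\]
Draw $j_1,j_2,\dots$ independently from $\pi$ and let $J_N=(j_1,\dots,j_N)$. For any function $f$ supported on configurations in the area window,
\begin{equation}
\sum_Jd_Jf(J)=e^{\beta a}\sum_N\E\bigl[e^{-\beta(a-s_{J_N})}f(J_N)\bigr]. \label{eq:tilt}
\end{equation}

We use the renewal theorem \cite[ch.~XI]{feller}. If $s_N$ are the partial sums of independent, identically distributed positive steps with finite mean $\mu$, not supported on a lattice, then $\sum_N\E\,u(a-s_N)\to\mu^{-1}\int u$ as $a\to\infty$, for every compactly supported Riemann integrable $u$. Since $s_{1/2}/s_1$ is irrational, it gives
\begin{equation}
D=\kappa e^{\beta a}(1+o(1)). \label{eq:dim}
\end{equation}

Let $\langle\cdot\rangle$ denote the average with the weights $\omega(J)=d_J/D$. Only boundedly many $J_N$ can lie in the window. By \eqref{eq:tilt}, the $\omega$-probability of a set of configurations is thus at most $C$ times the probability that some $J_N$ belongs to it. We need three properties of $\omega$.

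\emph{(i) The two parities are equally likely.} Cut the infinite sequence whenever $\sum_ij_i$ is an integer. The resulting blocks are independent and identically distributed. If $p$ is the probability of a half-odd spin, a block has mean length $(1-p)+p(1+1/p)=2$, and hence mean area $2\mu$ by Wald's identity. The blocks $(1)$ and $(\frac12,\frac12)$ have incommensurable areas. The renewal theorem for blocks assigns half of \eqref{eq:dim} to integer $\sum_i j_i$, so $\langle(-1)^{2\sum_ij_i}\rangle\to0$.

\emph{(ii) Spin $\frac12$ is abundant.} Call $J$ \emph{regular} if it contains at least $cL$ spins equal to $\frac12$, for a suitably small $c$. The distribution $\pi$ has exponential tails. By Chernoff's bound, outside an event of probability $Ce^{-cL}$, the first $\lfloor a/2\mu\rfloor$ spins have total area below $a-\delta$ and a fraction at least $\pi_{1/2}/2$ of them equal $\frac12$. Irregular configurations therefore have total weight at most $Ce^{-cL}$.

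\emph{(iii) Sums concentrate.} Kolmogorov's maximal inequality gives $N=a/\mu+O(\sqrt L)$ in probability. For any uniformly bounded numbers $b_i$, it also gives
\[
\sum_{i\le N}s_{j_i}^2b_i=3\sigma^2\mu\sum_{i\le a/\mu}b_i+O(\sqrt L)
\]
in probability. By Markov's inequality, $\sum_ij_i^4=O(L)$ in probability.

\subsection{Gauge Averages}
Every average over intertwiners will reduce to normalized traces
\begin{equation}
f=\tau(O_1\cdots O_k),\qquad O_r=U(g_r)^{-1}\ \text{ or }\ O_r=GU(g_r)G^\dagger, \label{eq:factor}
\end{equation}
with $k$ fixed. We call these \emph{face factors}. If $c_j$ is the character of $V_j$ divided by $d_j$, then $f=\langle\prod_ic_{j_i}(u_i)\rangle$. Here $u_i$ is the corresponding product of the elements $g_r^{-1}$ or $h_ig_rh_i^{-1}$. In particular $|f|\le1$.

Let $\theta(g)\in[0,\pi]$ be the angle of the rotation $\Ad g$. It is subadditive, and invariant under inversion and conjugation. We have $|c_{1/2}|=\cos(\theta/2)\le e^{-\theta^2/8}$. Property (ii) gives
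\begin{equation}
|f|\le C\exp\bigl(-cL\min_i\theta(u_i)^2\bigr), \label{eq:gaussbound}
\end{equation}
where the irregular configurations have been absorbed using $\theta\le\pi$.

Suppose that a variable $g$ occurs exactly once in \eqref{eq:factor}. If $g$ is Haar distributed, so is each $u_i$. For a regular $J$, H\"older's inequality applied to $m=\lceil cL\rceil$ spins equal to $\frac12$ gives
\begin{equation}
\int dg\prod_i|c_{j_i}(u_i)|\le\int dg\,\cos^m\frac{\theta(g)}2\le CL^{-3/2}. \label{eq:holder}
\end{equation}
Hence also $\int dg\,|f|\le CL^{-3/2}$, uniformly in the other variables.

Next we take the scaling limit. Identify $\mathfrak{su}(2)$ with $\mathbb R^3$ so that $\exp y$ rotates by the angle $|y|$. Put $g_r=\varepsilon_r\exp(x_r/\sigma\sqrt L)$ with $\varepsilon_r=\pm1$ and $x_r$ fixed. Let $x_-$ be the sum of the $x_r$ over the factors $GUG^\dagger$, and $x_+$ the sum over the factors $U^{-1}$. With $\varepsilon=\prod_r\varepsilon_r$,
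\[
u_i=\varepsilon\exp\frac{(\Ad h_i)x_--x_++O(L^{-1/2})}{\sigma\sqrt L}.
\]
The characters obey $c_j(\exp y)=1-s_j^2|y|^2/6+O(j^4|y|^4)$ and $c_j(-g)=(-1)^{2j}c_j(g)$. By (iii), $\prod_ic_{j_i}(\varepsilon u_i)=e^{-q(x_-,x_+)/2}+o(1)$ in probability, where
\begin{equation}
q(x,y)=\alpha\bigl(|x|^2+|y|^2-2\,y\cdot Mx\bigr),\qquad M=\frac1{\lfloor a/\mu\rfloor}\sum_{i\le a/\mu}\Ad h_i. \label{eq:q}
\end{equation}
The product is bounded by one, so we may average it. Property (i) removes the case $\varepsilon=-1$, leaving
\begin{equation}
f=\delta_{\varepsilon,1}\,e^{-q(x_-,x_+)/2}+o(1). \label{eq:limit}
\end{equation}
The connection enters only through the mean rotation $M$. Since $\|M\|\le1$, we have $q(x,y)\ge\alpha(|x|-|y|)^2$.

As a toy model, let a single face enclose one vertex. The Gauss law restricts the face to the range of the projector $P=\int dg\,U(g)$, so the largest possible entanglement with the exterior is $\ln\Tr P$. In the coordinates $g=\pm\exp y$, $|y|\le\pi$, the Haar density is $\sin^2(|y|/2)/4\pi^2|y|^2$. It is largest at $y=0$, where it equals $1/16\pi^2$. Equations \eqref{eq:gaussbound} and \eqref{eq:limit} and dominated convergence give
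\begin{equation}
\tau(P)=\eta\,\alpha^{-3/2}(1+o(1)),\qquad \eta=\frac1{4\sqrt{2\pi}\,\sigma^3L^{3/2}}. \label{eq:eta}
\end{equation}
Thus $\ln\Tr P=\beta a-\frac32\ln a+O(1)$, with the familiar logarithm of \cite{km,lt}. To see which surfaces carry this logarithm, and which surface is selected, we need a graph.

\section{The Basic Theory of Random Intertwiners}\label{sec:graph}
Fix a finite graph with a set $V$ of vertices and a set of \emph{terminals}. Each link $e$ runs from $e_-$ to $e_+$. It joins two distinct vertices, or a vertex and a terminal, and each terminal lies on exactly one link. There are two kinds of links.

A \emph{stack} has an area $a_e=\alpha_eL$ and the data $\cH_e,D_e,U_e,G_e,q_e$ of section \ref{sec:face}. The terminals of stacks make up the boundary of space. We assume that every vertex is joined to the boundary by a path of stacks.

A \emph{reservoir leg} joins a vertex to a terminal. It carries a trivial representation of any dimension $D_e\le e^{CL}$, with $G_e=1$ and $q_e=0$. It describes neutral matter at the vertex that is maximally entangled with an external system. From now on, constants may depend on the graph.

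The intertwiner space of a vertex is
\begin{equation}
\cH_v=\mathrm{Inv}_{SU(2)}\Bigl(\bigotimes_{e_-=v}\cH_e\otimes\bigotimes_{e_+=v}\cH_e^*\Bigr).
\end{equation}
It is a direct sum over the spins and puncture numbers of the adjacent faces. We draw independent standard complex Gaussian vectors $T_v\in\cH_v$, so that their directions are Haar random. Contract the $T_v$ along the links, inserting $D_e^{-1/2}G_e$ on each. The result is a vector $\psi(h)$ in the tensor product of the terminal spaces.

The function $\Psi:h\mapsto\psi(h)$ is a finite superposition of spin networks, and it satisfies the Gauss law exactly at every vertex. Its value at a given connection is the boundary state induced by that connection \cite{cl}. We divide the terminals into $R$ and $\bar R$, and write $S(R)$ for the entanglement entropy of $\psi(h)/\|\psi(h)\|$.

\subsection{Averages on a Cut}
Let $X\subset V$ and $Y=V\setminus X$. The surface $\partial X$ is the set of links between $X\cup R$ and $Y\cup\bar R$. Orientations are a convention, so we let these links point towards $X\cup R$. Put $\cH_\partial=\bigotimes_{e\in\partial X}\cH_e$, with dimension $D_{\partial X}$. An \emph{island} is a connected component of the graph of uncut stacks that contains a vertex but no terminal. It may lie in $X$ or in $Y$. The number of islands is $\nu(X)$.

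Contracting each side separately writes $\psi(h)$ in the form \eqref{eq:encoding} with $K=1$. We include the $G_e$ of the cut links in $F_Y$. The covariance of $T_v$ is the projector onto $\cH_v$, which is an integral over one group element $g_v$. Set $g=1$ at the terminals and define
\[
\varphi_e=\tau\bigl(U_e(g_{e_+})^{-1}G_eU_e(g_{e_-})G_e^\dagger\bigr).
\]
Then $\E F_X^\dagger F_X=W_X$ and $\E F_Y^\dagger F_Y=W_Y^T$, with
\begin{align}
W_X&=\int\prod_{v\in X}dg_v\prod_{e\subset X\cup R}\varphi_e\ \bigotimes_{e\in\partial X}U_e(g_{e_+})^{-1},\label{eq:WX}\\
W_Y&=\int\prod_{v\in Y}dg_v\prod_{e\subset Y\cup\bar R}\varphi_e\ \bigotimes_{e\in\partial X}G_eU_e(g_{e_-})G_e^\dagger.\label{eq:WY}
\end{align}
These operators are positive and have norm at most one. For every $X$,
\begin{equation}
z=\tau(W_XW_Y)=\E\|\psi(h)\|^2=\int\prod_vdg_v\prod_e\varphi_e. \label{eq:z}
\end{equation}

Choose a spanning forest of the uncut stacks, rooted at the terminals and at one vertex of each island. In \eqref{eq:WX} and \eqref{eq:WY}, bound the unitaries and all $\varphi_e$ outside the forest by one. Then integrate the leaves successively using \eqref{eq:holder}. This gives
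\begin{equation}
\|W_X\|\,\|W_Y\|\le CL^{-3(|V|-\nu(X))/2}. \label{eq:norm}
\end{equation}

Now let $\tilde\rho=\Tr_{\bar R}|\psi\rangle\langle\psi|$. Following \cite{hayden}, we apply Wick's theorem to $\Tr\tilde\rho^2$. At each vertex, one pairs either the copies of $\psi$ and $\bar\psi$ that share an $R$ index, or those that share an $\bar R$ index. Call the set of vertices of the first type $X$. Its term is obtained by replacing each $F_X^\dagger F_X$ and $F_Y^\dagger F_Y$ by its mean, so
\begin{equation}
\E\Tr\tilde\rho^2=\sum_{X\subset V}\frac{\tau\bigl((W_XW_Y)^2\bigr)}{D_{\partial X}}. \label{eq:wick}
\end{equation}

Finally, let $Q$ be a nonzero function that is a nonnegative Hermitian form in each $T_v$ separately, such as $\|\psi\|^2$. Then
\begin{equation}
\E\ln Q\ge\ln\E Q-|V|,\qquad \E Q^2\le2^{|V|}(\E Q)^2. \label{eq:hyper}
\end{equation}
For one vertex, diagonalize $Q=\sum_iw_i|\xi_i|^2$ in standard complex Gaussians $\xi_i$. The first bound follows from concavity of the logarithm and $\E\ln|\xi_i|^2>-1$. The second follows from Minkowski's inequality and $\E|\xi_i|^4=2$. Averaging over one vertex leaves a form of the same kind in the others, so induction proves \eqref{eq:hyper}.

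\subsection{Integrals over the Gauge Group}
Consider a fixed finite product of face factors in the variables $g_1,\dots,g_m$. We call it \emph{anchored} if the variables can be ordered with the following property. Each $g_r$ occurs exactly once in some factor whose other variables all come earlier. That factor is the anchor of $g_r$. Let $x\cdot\mathcal Qx$ be the sum of the quadratic forms $q_e(x_-,x_+)$ of all the factors. We claim that for an anchored product
\begin{equation}
\int\prod_{r=1}^mdg_r\ \prod f=\eta^m\bigl((\det\mathcal Q)^{-1/2}+o(1)\bigr). \label{eq:laplace}
\end{equation}

In the anchor of $g_r$, subadditivity gives $\theta(u_i)\ge\theta(g_r)-C\sum_{r'<r}\theta(g_{r'})$ for every $i$. Let $b_r$ be the positive part of the right side. Induction on $r$ shows that $\sum_rb_r^2\ge c\sum_r\theta(g_r)^2$. By \eqref{eq:gaussbound}, the integrand is therefore bounded by $C\exp(-cL\sum_r\theta(g_r)^2)$. The same induction, applied to $q_e(x,y)\ge\alpha_e(|x|-|y|)^2$, shows that $\mathcal Q\ge c$.

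We may now substitute $g_r=\varepsilon_r\exp(x_r/\sigma\sqrt L)$ and use \eqref{eq:limit} with dominated convergence. If some sign is negative, the anchor of the earliest such variable tends to zero. If all signs are positive, we obtain a Gaussian integral normalized as in \eqref{eq:eta}. This proves \eqref{eq:laplace}.

The integral \eqref{eq:z} is anchored, as one sees by ordering the vertices by their distance from the boundary. Its quadratic form is the covariant Laplacian $\Delta$ on $(\mathbb R^3)^V$,
\begin{equation}
x\cdot\Delta x=\sum_eq_e(x_{e_-},x_{e_+}),\qquad x=0\text{ at terminals}. \label{eq:Delta}
\end{equation}
Consequently, for every connection,
\begin{equation}
z=\eta^{|V|}\bigl((\det\Delta)^{-1/2}+o(1)\bigr)\ge cL^{-3|V|/2}. \label{eq:zlow}
\end{equation}

\section{Minimal Surfaces and Black Hole Entropy}\label{sec:main}
We first evaluate the entropy of \cite{tobin} in the state $\Psi$. We then show that the boundary entropy selects a minimal surface, construct the code, and compute the constant term.

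\subsection{Entanglement Entropy Across a Bulk Surface}
Let $\mathfrak S=\partial X$ consist of stacks. Its sectors are the spin assignments $\cJ=(J_e)_{e\in\mathfrak S}$, with $d_\cJ=\prod_ed_{J_e}$ and $\omega(\cJ)=d_\cJ/D_{\mathfrak S}$. Write $\tilde p_\cJ$ for the squared norm of the component of $\Psi$ in a sector, and $p_\cJ=\tilde p_\cJ/\|\Psi\|^2$. The algebraic entropy with edge modes \cite{donnelly,tobin,han1} is
\begin{equation}
S_{\rm alg}(\mathfrak S)=\sum_\cJ p_\cJ\bigl(-\ln p_\cJ+\ln d_\cJ+S(\rho_\cJ)\bigr),
\end{equation}
where $\rho_\cJ$ is the reduced state of the spins and intertwiners on one side, within the sector.

The spin-network coefficients of $\Psi$ are products of factors belonging to single vertices and links. Each sector component is thus a product vector, and $S(\rho_\cJ)=0$. It follows that
\[
0\le\ln D_{\mathfrak S}-S_{\rm alg}=\sum_\cJ p_\cJ\ln\frac{p_\cJ}{\omega(\cJ)}\le\ln\sum_\cJ\frac{\tilde p_\cJ^2}{\omega(\cJ)}-2\ln\|\Psi\|^2,
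\]
where the last step is Jensen's inequality.

The mean $\E\tilde p_\cJ$ is the Haar average over $h$ of \eqref{eq:z}, with $\varphi_e$ replaced by $\omega(J_e)\prod_ic_{j_i}(u_i)$ on $\mathfrak S$. It is always at most $\omega(\cJ)$. If every $J_e$ is regular, integrating along a spanning forest with \eqref{eq:holder} improves this to $C\omega(\cJ)L^{-3|V|/2}$. By (ii) and \eqref{eq:hyper}, $\E\sum_\cJ\tilde p_\cJ^2/\omega(\cJ)\le CL^{-3|V|}$. By \eqref{eq:hyper} and \eqref{eq:zlow}, $\E\ln\|\Psi\|^2\ge-\frac32|V|\ln L-C$. The logarithms cancel, and \eqref{eq:dim} gives the following.

\begin{theorem}\label{th:alg}
For every surface $\mathfrak S=\partial X$ consisting of stacks,
\begin{equation}
\E\Bigl|S_{\rm alg}(\mathfrak S)-\frac{\lambda_*}{\gamma}\frac{A(\mathfrak S)}{4\ell_p^2}\Bigr|\le C .
\end{equation}
\end{theorem}

Thus one typical state obeys \eqref{eq:tobin} across all these surfaces at once, with $\lambda=\lambda_*$ and a bounded remainder.

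\subsection{The Minimal Surface}
Define the generalized entropy of a cut by
\begin{equation}
S_{\rm gen}(X)=\ln D_{\partial X}-\tfrac32\nu(X)\ln L,\qquad S_*=\min_XS_{\rm gen}(X).
\end{equation}
Let $S_{\rm res}(X)$ be the sum of $\ln D_e$ over the reservoir legs in $\partial X$. By \eqref{eq:dim}, $S_{\rm gen}(X)$ equals the bracket in \eqref{eq:main} up to $O(1)$.

For a lower bound on $S(R)$, note that $\tau((W_XW_Y)^2)\le\|W_X\|\|W_Y\|\,z$. Equations \eqref{eq:norm}, \eqref{eq:wick} and \eqref{eq:zlow} then give
\[
z^{-2}\,\E\Tr\tilde\rho^2\le C\sum_Xe^{-S_{\rm gen}(X)}\le Ce^{-S_*}.
\]
The von Neumann entropy is at least the second R\'enyi entropy, $2\ln\|\psi\|^2-\ln\Tr\tilde\rho^2$. Using \eqref{eq:hyper} for the first term and Jensen's inequality for the second, we find $\E S(R)\ge S_*-C$.

For an upper bound, call $X$ \emph{admissible} if no stack joins two different islands and all holonomies inside each island are trivial. The contraction of the intertwiners of an island $I$ is then itself an invariant tensor. If $I\subset X$, this means that $F_X=F_XP_I$, where $P_I=\int dg\bigotimes_eU_e(g)$ acts on the stacks leaving $I$. If $I\subset Y$, it means that $F_Y=F_YP_I^T$, where $P_I$ is now conjugated by the $G_e$.

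At least one stack leaves each island, so $\tau(P_I)\le CL^{-3/2}$ by \eqref{eq:holder}. Different $P_I$ act on different tensor factors. Moving them all to one side of $\Phi$ gives
\[
\psi=(F_X\otimes F_Y)\Bigl(\prod_IP_I\otimes1\Bigr)\Phi .
\]
The Schmidt rank of $\psi$ is thus at most $D_{\partial X}\prod_I\tau(P_I)\le Ce^{S_{\rm gen}(X)}$. We have proved \eqref{eq:main} in the following form.

\begin{theorem}\label{th:rt}
For every connection, $\E S(R)\ge S_*-C$. If some minimizer of $S_{\rm gen}$ is admissible, then $S(R)\le S_*+C$ for every choice of intertwiners with $\psi(h)\neq0$. In that case $\E|S(R)-S_*|\le C$.
\end{theorem}

The minimizer need not be unique, so the theorem also holds at transitions between surfaces. Its two bounds say that typical intertwiners maximize the entropy up to a constant.

Suppose that there are no reservoir legs. Moving an island to the other side lowers $\ln D_{\partial X}$ by at least $cL$, so a minimizer has no islands. For every connection, $S(R)$ is then $(\lambda_*/\gamma)A_{\min}/4\ell_p^2+O(1)$, with no logarithm. By Theorem \ref{th:alg}, this is also the minimum of $S_{\rm alg}$ over the surfaces homologous to $R$, up to $O(1)$.

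\subsection{The Holographic Code}
We now add a neutral logical space $\cK_v$ at each vertex. Replace $T_v$ by a map $\cK_v\to\cH_v$ with independent standard Gaussian columns. The network becomes an encoding \eqref{eq:encoding}, with $\cK_X=\bigotimes_{v\in X}\cK_v$ and the same $W_X,W_Y$. For the rest of this section we assume that one cut $X$ is minimal with a gap:
\begin{equation}
\Gamma=\min_{X'\ne X}\ln\frac{D_{\partial X'}}{D_{\partial X}}\ge cL,\qquad K\le e^{\Gamma/8}. \label{eq:gap}
\end{equation}
If $X\ne\emptyset$, then $\dim\cH_R=D_{\partial\emptyset}\ge KD_{\partial X}$. If $X=\emptyset$, then $F_X$ is the identity. The same reasoning applies to $Y$, so the isometries of section \ref{sec:qec} exist.

Expand $\E\Tr(F_X^\dagger F_X)^2$ by Wick's theorem. Let $X'\subset X$ be the set of vertices paired within each factor $F_X^\dagger F_X$. The term $X'=X$ equals $\Tr(W_X\otimes1)^2$ and cancels in $\epsilon_X^2$.

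Every other term is a group average of a product of traces of unitaries. A link of $\partial X'$ contributes one trace, bounded by $D_e$. Each of the other links meeting $X\cup R$ contributes two. The logical spaces contribute at most $K^2$, and each link inside $X\cup R$ is normalized by $D_e^{-2}$. The term is therefore at most $K^2D_{\partial X}^2/D_{\partial X'}$ in absolute value. This shows that $\epsilon_X^2\le2^{|V|}K^2e^{-\Gamma}$, and the same bound holds for $\epsilon_Y^2$. By \eqref{eq:stable} and \eqref{eq:zlow},
\[
\E\|z^{-1/2}\cV-\cV_0\|^2\le CL^{3|V|/2}e^{-\Gamma/4}.
\]

Markov's inequality turns this into a bound that holds with high probability. For both encodings, the state of $R$ is supported in the range of $I_X$, which has dimension at most $e^{CL}$. Two states in dimension $d$ at trace distance $\epsilon$ have entropies differing by at most $\epsilon\ln d$ plus the binary entropy of $\epsilon$ \cite{audenaert}. Thus \eqref{eq:harlow} carries over to $\cV$.

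\begin{theorem}\label{th:code}
Assume \eqref{eq:gap} and fix any connection. With probability at least $1-e^{-cL}$, we have $\|z^{-1/2}\cV-\cV_0\|\le e^{-cL}$. On this event $\cK_X$ is recoverable from $R$, and $\cK_Y$ from $\bar R$, with exponentially small error. Moreover, for all logical states simultaneously,
\begin{equation}
S(R)=S(\rho_\chi)+S(\phi_X)+O(e^{-cL}). \label{eq:flm}
\end{equation}
\end{theorem}

The state $\rho_\chi$ is not random. It is determined by the areas and the connection through \eqref{eq:WX} and \eqref{eq:WY}, and it remains to compute its entropy.

\subsection{The Constant Term}
Suppose that $\nu(X)=0$. Split $\Delta=\Delta_0+\Delta_\partial$ into the contributions of the uncut and cut links to \eqref{eq:Delta}. Every vertex is joined to the boundary by uncut stacks, so $\Delta_0\ge c$. The eigenvalues $t_i$ of $\Delta^{-1}\Delta_\partial$ therefore lie in $[0,1-c]$.

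For an integer $n\ge1$, the moment $\tau((W_XW_Y)^n)$ is an integral over $n$ copies $g_v^{(k)}$ of each vertex variable. An uncut stack contributes one factor $\varphi_e$ for each copy, and these factors anchor all the variables. A cut stack contributes a single face factor containing all the copies. The quadratic form in \eqref{eq:laplace} is
\[
\sum_kx^{(k)}\cdot\Delta_0x^{(k)}+\Bigl(\sum_kx^{(k)}\Bigr)\cdot\Delta_\partial\Bigl(\sum_kx^{(k)}\Bigr).
\]
Separating the symmetric combination of the copies shows that its determinant is $(\det\Delta_0)^{n-1}\det(\Delta_0+n\Delta_\partial)$. Put $O=D_{\partial X}\rho_\chi$. Dividing by $z^n$, we obtain
\begin{equation}
\tau(O^n)=\prod_i(1-t_i)^{-(n-1)/2}\bigl(1+(n-1)t_i\bigr)^{-1/2}+o(1). \label{eq:moments}
\end{equation}

No analytic continuation in $n$ is needed. For every real $n>0$, the product in \eqref{eq:moments} is the $n$th moment of the bounded random variable
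\begin{equation}
\Lambda=\prod_i(1-t_i)^{-1/2}\exp\Bigl(-\frac{t_i\xi_i^2}{2(1-t_i)}\Bigr),
\end{equation}
where the $\xi_i$ are independent standard real Gaussians. Also $\|O\|\le C$ by \eqref{eq:norm} and \eqref{eq:zlow}. The Weierstrass theorem then gives $\tau(u(O))=\E u(\Lambda)+o(1)$ for every continuous function $u$. This determines the limiting entanglement spectrum of $\chi$. For the entropy we take $u(x)=x\ln x$, and compute $\E\Lambda\ln\Lambda$ by differentiating $\E\Lambda^n$ at $n=1$.

\begin{theorem}\label{th:const}
If $\nu(X)=0$, then uniformly in the connection
\begin{equation}
S(\rho_\chi)=\ln D_{\partial X}+\frac12\sum_i\bigl[t_i+\ln(1-t_i)\bigr]+o(1). \label{eq:const}
\end{equation}
Here $\ln D_{\partial X}=\beta a(\partial X)+m\ln\kappa+S_{\rm res}(X)+o(1)$, where $m$ is the number of stacks in $\partial X$ and $a(\partial X)$ is their total area.
\end{theorem}

Together with \eqref{eq:flm}, this proves \eqref{eq:mainconst}.

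For the trivial connection, $\Delta$ consists of three copies of the ordinary weighted Laplacian. By the matrix-tree theorem \cite{lp}, the determinant of each copy is $\sum_F\prod_{e\in F}\alpha_e$. The sum runs over the spanning forests $F$ of stacks in which every tree contains exactly one terminal. Choose $F$ at random with these weights, and let $\cN$ be the number of its stacks that lie in $\partial X$. Then
\begin{equation}
\prod_i\bigl(1+(n-1)t_i\bigr)=\frac{\det(\Delta_0+n\Delta_\partial)}{\det\Delta}=\bigl(\E\,n^{\cN}\bigr)^3. \label{eq:forest}
\end{equation}
Setting $n=0$, and differentiating at $n=1$, turns \eqref{eq:const} into
\begin{equation}
S(\rho_\chi)=\ln D_{\partial X}+\tfrac32\bigl[\E\cN+\ln\Prob(\cN=0)\bigr]+o(1). \label{eq:flat}
\end{equation}

The correction depends on the connection as well as on the areas. Take two vertices joined by a stack with $\alpha=1$. Attach one to $R$ and the other to $\bar R$ by stacks with $\alpha=b>1$. For the trivial connection, the correction is $\frac32[\frac2{b+2}+\ln\frac b{b+2}]$. If the holonomies on the middle stack cycle through $1$ and the three rotations by $\pi$ about the coordinate axes, then $M\to0$. The correction becomes $3[\frac1{b+1}+\ln\frac b{b+1}]$.

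The correction also survives in quantities from which all terms local to the surface cancel. Take $K=1$ and the trivial connection. Suppose that disjoint regions $R_1,R_2$ and their union all satisfy \eqref{eq:gap} without islands, and that the minimal surface of the union is the disjoint union of the other two. Their mutual information is, in probability,
\begin{equation}
I(R_1:R_2)=\frac32\ln\frac{\Prob(\cN_1=0)\,\Prob(\cN_2=0)}{\Prob(\cN_1=\cN_2=0)}+o(1).
\end{equation}
This expression depends only on ratios of areas. It contains neither $\gamma$, $\lambda_*$ nor $\delta$.

\subsection{Black Hole Entropy}
We model a black hole by a vertex $b$ with a large reservoir leg, which represents its interior or its radiation. Let this be the only reservoir leg, and let $R$ be the entire boundary of space. Take the trivial connection, and assume that $X=V\setminus\{b\}$ satisfies \eqref{eq:gap}. The horizon $\partial X$ then consists of the $m$ stacks at $b$, with total area $a=\alpha_\partial L$. By minimality $b$ is the only island.

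Now $W_Y=P$ is the projector onto the singlets of $\cH_\partial$. Conjugating all variables in \eqref{eq:WX} by one group element shows that $W_X$ commutes with $P$. Hence $\tau(O^n)=z^{-n}\tau(PW_X^n)$. This is an integral over $n$ copies of the exterior variables and one variable $g_b$. The uncut stacks anchor the former, and any horizon stack anchors $g_b$. The quadratic form is
\[
\sum_kx^{(k)}\cdot\Delta_Xx^{(k)}+\sum_{e\in\partial X}\alpha_e\Bigl|x_b-\sum_kx^{(k)}_{e_+}\Bigr|^2,
\]
where $\Delta_X$ is the block of $\Delta_0$ on $X$. Separating the symmetric combination and rescaling $x_b$ by $\sqrt n$ gives the determinant $n^{-3}(\det\Delta_X)^{n-1}\det(\Delta_0+n\Delta_\partial)$.

Equation \eqref{eq:forest} still holds, and now $\cN\ge1$ is the degree of $b$ in the random forest. A forest with $\cN=1$ is a forest of the exterior together with one horizon stack. Therefore $\Prob(\cN=1)^3=\alpha_\partial^3\det\Delta_X/\det\Delta$. Equation \eqref{eq:laplace} also gives $\tau(P)=\eta\alpha_\partial^{-3/2}(1+o(1))$. Combining these,
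\begin{equation}
\tau(P)^{n-1}\tau(O^n)=\Prob(\cN=1)^{-3(n-1)/2}\bigl(\E\,n^{\cN-1}\bigr)^{-3/2}+o(1). \label{eq:bhmoments}
\end{equation}

The left side is the $n$th moment of $\tau(P)O=(\Tr P)\rho_\chi$ in the normalized trace on the range of $P$. This operator has norm at most $C$, by \eqref{eq:norm} and \eqref{eq:zlow}. The kernel of $\Delta_0$ is three dimensional, so exactly three $t_i$ equal one. By \eqref{eq:forest}, the right side of \eqref{eq:bhmoments} is the product in \eqref{eq:moments} over the remaining $t_i$. These stay away from one because $\Prob(\cN=1)\ge c$. The argument of the previous subsection applies unchanged and gives
\[
S(\rho_\chi)=\ln\Tr P+\tfrac32\bigl[\E\cN-1+\ln\Prob(\cN=1)\bigr]+o(1).
\]
Inserting \eqref{eq:dim} and \eqref{eq:flm}, we reach the final result.

\begin{theorem}\label{th:bh}
For the black hole above, with $K=1$ and with probability at least $1-e^{-cL}$,
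\begin{equation}
\begin{split}
S(R)={}&\frac{\lambda_*}{\gamma}\frac{A}{4\ell_p^2}-\frac32\ln\frac{A}{8\pi\gamma\ell_p^2}+\ln\frac{\kappa^m}{4\sqrt{2\pi}\,\sigma^3}\\
&+\frac32\bigl[\E\cN-1+\ln\Prob(\cN=1)\bigr]+o(1).
\end{split}
\end{equation}
\end{theorem}

The first line counts the horizon singlets. The second is never positive, and it depends on the areas outside the horizon. It arises because the Gauss law in the exterior weights the singlets unequally.

We can now compare with earlier work. If the bulk term is dropped and the partition function of \cite{tobin} is summed over ordered punctures, it becomes $\sum_N(\sum_jd_je^{-2\pi\lambda s_j})^N$. This converges only for $\lambda>\lambda_*$, and its mean area diverges only as $\lambda\to\lambda_*$. Our coefficient is thus the one that this ensemble selects at large area. Theorem \ref{th:alg} is close to the area laws of Han \cite{han1,han2}, from whom we take the stacks and area windows.

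The leading term of Theorem \ref{th:rt}, and the use of puncture counting to supply the bond dimensions of a random tensor network \cite{hayden}, are due to Han and Hung \cite{hanhung}. Symmetric random tensors and random spin networks have been studied at large bond dimension or large spin \cite{coz,cco,clo}. Codes built from spin networks appear in \cite{enriched,azk}. Networks with nontrivial link spectra or area operators are treated in \cite{cheng,dmw,asw}, and a topological model of three dimensional gravity in \cite{bc}.

Three special cases of our corrections, or close analogues of them, are known. The coefficient $-\frac32$ for a single horizon goes back to \cite{km,lt}. For a finite symmetry group, Morgan and Brand\~ao \cite{mb} found a correction equal to minus the logarithm of the order of the group. For a single vertex, let $f<\frac12$ be the fraction of the area in $R$. Then \eqref{eq:flat} gives $\frac32[f+\ln(1-f)]$, the constant found for random singlets of a spin chain in \cite{patil}; see also \cite{bdk,bdm}. To our knowledge, the minimization with bounded error and an island logarithm is new, as are the formulas for general graphs and connections in Theorems \ref{th:code} and \ref{th:const} and the exterior term in Theorem \ref{th:bh}.

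\section{Conclusion}
We have shown that typical gauge invariant superpositions of spin networks obey an area law across every bulk surface made of faces, and that their boundary entropy selects the surface of least generalized entropy. The Gauss law leaves the leading term unchanged. It contributes $-\frac32\ln L$ for each isolated flat island and no logarithm for a surface anchored to the boundary. For a unique minimal surface without islands, and for a black hole, we computed the entropy up to a vanishing error. The constant term depends on the geometry away from the surface.

Several questions remain open. When the minimizing cut has islands that touch or that contain curvature, we have the lower bound of Theorem \ref{th:rt} and the reduction \eqref{eq:flm}, but we have not determined the logarithm. The coarse graph is held fixed as the areas grow, and the matter is neutral under $SU(2)$. The diffeomorphism and Hamiltonian constraints have not been imposed. In particular, the Bekenstein-Hawking coefficient still requires the usual choice $\gamma=\lambda_*$ or a renormalization of Newton's constant. The logarithms and the Laplacian terms do not depend on this choice, so they give a definite prediction against which a dynamical calculation could be compared.

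\end{document}
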